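\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\WPF}{WPF}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\pdinv}{pdinv}
\DeclareMathOperator{\tdinv}{tdinv}
\DeclareMathOperator{\mdinv}{maxtdinv}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\site}{site}
\DeclareMathOperator{\diag}{diag}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{frontmatter}

\title{A fermionic formula for $(m,n)$-parking functions in every rectangle}
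\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hicks and Leven extended the fermionic formula of Haglund and Loehr to parking functions in the $(n-1)\times n$ lattice, and asked whether such a formula exists in all rational cases. We give one for all $m$ and $n$. Diagonals are taken parallel to $m/n$ or to a Farey neighbor of it. The parking functions with a given diagonal word and a given ``depth'' are then enumerated by a monomial times a product of $q$-binomial coefficients. We determine exactly when the depth is unnecessary. We also extend the identity of Hicks and Leven between two dinv statistics to every rational slope, by an explicit involution.
\end{abstract}

\begin{keyword}
rational parking functions \sep shuffle theorem \sep dinv \sep fermionic formula \sep Eulerian tours
\MSC[2010] 05E05 \sep 05A19
\end{keyword}

\end{frontmatter}

\section{Introduction}

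The shuffle theorem, conjectured in \cite{HHLRU} and proved in \cite{CM}, expands $\nabla e_n$ as a sum over parking functions. Its rational extension, formulated for all rectangles in \cite{BGLX} and proved by Mellit \cite{Mellit}, identifies
\begin{equation}\label{eq:H}
\mathcal H_{m,n}=\sum_{P\in\PF_{m,n}}t^{\area(P)}q^{\dinv(P)}F_{\ides(P)}
\end{equation}
with a symmetric function coming from the elliptic Hall algebra. We work only with the sum \eqref{eq:H}.

In the classical case, Haglund and Loehr \cite{HagLoehr} showed that the parking functions with prescribed cars on each diagonal are enumerated by a power of $t$ times a product of $q$-integers. This \emph{fermionic formula} was extended to $q$-binomial coefficients in \cite{HHLRU}, to the rectangles $(kn+1,n)$ and related trapezoids by Loehr and Remmel \cite{LR}, and to the rectangle $(n-1,n)$ by Hicks and Leven \cite{HL}. In all these cases the diagonals have slope $1/k$ for an integer $k$. Hicks and Leven closed their paper by asking for a fermionic formula in all rational cases, and pointed out that even the right notion of a diagonal was unclear. We answer their question here.

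Our method comes from the work of Loehr and Warrington \cite{LW} on unlabeled partitions; see also Vidalis \cite{Vidalis}. They view the boundary of a partition as an Eulerian tour on a cylinder, and use distances in a spanning tree to build an involution on tours. Our depth and our involution are adaptations of theirs. We bring in the labels by reading each column one label at a time. Qiu and Zhang \cite{QZ} recently used an encoding of this kind to prove the rectangular square paths conjecture, by comparing closed walks that have the same ``profile'' and different starting states. Their profile, like the ``skeleton'' of Kim and Oh \cite{KO}, is a diagonal word for the direction of the main diagonal. When $m$ and $n$ are coprime it determines the parking function, so a different direction is needed.

\subsection{Summary of Results}

We first state the results informally; precise definitions follow in later sections.

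Call a pair $(a,b)$ of coprime positive integers \emph{admissible} for $(m,n)$ if
\[
e=bm-an\in\{-1,0,1\}.
\]
The pair $(m,n)/\gcd(m,n)$ is always admissible. If $m,n\ge2$ are coprime, so are the two Farey neighbors whose sum is $(m,n)$. A \emph{diagonal} is a line parallel to $(a,b)$, and the \emph{diagonal word} of a parking function records the labels of the cars on each diagonal. The \emph{depth} attaches a further non-negative integer to each car.

\begin{result}[Theorem \ref{thm:main}]
For every $(m,n)$ and every admissible $(a,b)$, the parking functions with a given diagonal word and depth have a common area, and their dinv enumerator is a power of $q$ times a product of $q$-integers. When labels may repeat, it is a power of $q$ times a product of $q$-binomial coefficients. This gives an explicit fermionic formula for the whole symmetric function $\mathcal H_{m,n}$.
\end{result}

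There are two ways to break ties within a diagonal, and so two statistics $\dinv^+$ and $\dinv^-$. For $a=b=1$ they are the two statistics compared in \cite{HL}.

\begin{result}[Theorem \ref{thm:inv}, Corollaries \ref{cor:F} and \ref{cor:line}]
For every $(a,b)$, an explicit involution preserves the diagonal word and the depth and exchanges $\dinv^+$ with $\dinv^-$. As a consequence, the fermionic formula extends to paths bounded by any line.
\end{result}

\begin{result}[Corollary \ref{cor:unimodal}]
The dinv enumerator of each diagonal word is symmetric and unimodal.
\end{result}

One would like to do without the depth, as in the classical case. This is not always possible.

\begin{result}[Theorem \ref{thm:class}]
Every diagonal word is enumerated by a single product if and only if $b=1$, or $n\le 2b$, or $e=-1$ and $n=2b+1$. In particular, every coprime pair $(m,n)$ has a choice of diagonals for which the depth is unnecessary.
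\end{result}

\section{Background}

\subsection{Labeled paths and their statistics}

Fix $n\ge1$ and $p\ge1$, and write $[p]=\{1,\dots,p\}$ and $\N=\{0,1,2,\dots\}$. A \emph{labeled path} $P$ starts at $(0,0)$ and takes $n$ north steps and infinitely many east steps. Its north steps, called \emph{cars}, have labels in $[p]$ that increase strictly up each column. For $0\le j<n$, the car in row $j$ starts at $u_j=(x_j,j)$ and has label $c_j$. Put $z^P=\prod_j z_{c_j}$. We call $P$ \emph{standard} if its labels are $1,\dots,n$. The cells in the first quadrant to the left of the cars form a Ferrers diagram $\lambda(P)$. The arm and leg of a cell count the cells of $\lambda(P)$ strictly east and strictly south of it.

For irrational $\theta>0$, put $\rho_\theta(x,y)=\theta y-x$. Car $i$ \emph{attacks} car $j$ if
\[
\rho_\theta(u_i)<\rho_\theta(u_j)<\rho_\theta(u_i)+\theta .
\]

\begin{definition}[dinv]
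Let $\mdinv_\theta(P)$ be the number of attacking pairs $(i,j)$, and let $\tdinv_\theta(P)$ be the number of those with $c_i<c_j$. Let $\pdinv_\theta(P)$ be the number of cells of $\lambda(P)$ with
\[
\frac{\arm}{\leg+1}<\theta<\frac{\arm+1}{\leg}.
\]
Then $\dinv_\theta=\tdinv_\theta+\pdinv_\theta-\mdinv_\theta$.
\end{definition}

For standard $P$, let $\ides_\theta(P)$ be the set of $i$ such that the car labeled $i+1$ has a larger value of $\rho_\theta$ than the car labeled $i$.

These statistics can change only when $\theta$ crosses a fraction with denominator at most $n$. For rational $r$, the subscripts $r^+$ and $r^-$ denote their values slightly above and slightly below $r$. The subscript $r$ alone means $r^+$.

Let $\std_\theta(P)$ be obtained by renumbering the cars $1,\dots,n$ in increasing order of label, with equal labels taken in decreasing order of $\rho_\theta$. The usual standardization argument (see \cite{HHLRU}) gives
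\begin{equation}\label{eq:std}
\dinv_\theta(\std_\theta P)=\dinv_\theta(P),\qquad
\sum_{\std_\theta P=Q}z^P=F_{\ides_\theta(Q)}(z_1,\dots,z_p),
\end{equation}
where $F$ is Gessel's fundamental quasisymmetric function.

\subsection{Rational parking functions}

Let $\WPF_{m,n}$ be the set of labeled paths with $mj-nx_j\ge0$ for all $j$, and let $\PF_{m,n}$ be the set of standard ones. The statistics in \eqref{eq:H} are
\[
\area(P)=\sum_j\left\lfloor\frac{mj-nx_j}{n}\right\rfloor,\qquad
\dinv=\dinv_{m/n},\qquad \ides=\ides_{m/n}.
\]
These agree with the definitions in \cite[Section 2.3 and Lemma 1]{HL}, where ties in $my-nx$ are also broken in favor of the point further right. By \eqref{eq:std},
\[
\mathcal H_{m,n}(z_1,\dots,z_p)=\sum_{P\in\WPF_{m,n}}t^{\area(P)}q^{\dinv(P)}z^P .
\]

We write $\chi$ for the indicator of a statement, and set $\qbin{N}{K}=0$ unless $0\le K\le N$.

\section{Another count of the diagonal inversions}

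For $x\ge0$ and $c\in[p]$, let $y(x,c)$ be the number of cars that either lie left of column $x$, or lie in column $x$ and have label less than $c$. The point $\pi(x,c)=(x,y(x,c))$ is where a car labeled $c$ would start if it were in column $x$. In particular $\pi(x_j,c_j)=u_j$.

For rectangles, the next statement is a form of known results; see \cite{GMV}, and \cite{LW,Mazin} for the unlabeled part. We need it for other slopes as well, so we include a proof.

\begin{theorem}\label{thm:count}
Let $\theta>0$ be irrational, and suppose that every north step of $P$ ends at a point where $\rho_\theta>0$. Let $g_j$ be the number of $x\ge0$ with $\rho_\theta(\pi(x,c_j))>\rho_\theta(u_j)$. Then
\[
\dinv_\theta(P)=\sum_{j=0}^{n-1}g_j-\sum_{i=1}^n\lfloor i\theta\rfloor .
\]
\end{theorem}

\begin{proof}
We drop the subscript $\theta$. For a step $X$, let $X^-$ and $X^+$ be the values of $\rho$ at its start and its end. Let $J$ be the number of pairs $(E,N)$ of an east step and a north step with $E^->N^-$.

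Fix a car $j$ and a column $x\ne x_j$. The cars of column $x$ with labels at least $c_j$ fill the segment from $\pi(x,c_j)$ to the start of that column's east step $E$. So $E^->\rho(u_j)$ holds if and only if either $\rho(\pi(x,c_j))>\rho(u_j)$ or one of these cars attacks $j$. The alternatives exclude each other, and at most one of these cars attacks $j$. The column $x_j$ contributes one more pair to $J$. Hence
\[
J=\sum_jg_j+\mdinv(P)-\tdinv(P)+n .
\]
It remains to show that $G=J-\pdinv(P)$ equals $n+\sum_i\lfloor i\theta\rfloor$.

The cells of $\lambda(P)$ correspond to the pairs in which $E$ precedes $N$. Such a cell is counted by $\pdinv$ exactly when $E^->N^-$ and $E^+<N^+$. Since $E^+>N^+$ implies $E^->N^-$,
\[
G=\#\{E\text{ after }N,\ E^->N^-\}+\#\{E\text{ before }N,\ E^+>N^+\}.
\]
When $\lambda$ is empty, $G=\sum_{i=1}^n(\lfloor i\theta\rfloor+1)$. Now add the cells of $\lambda(P)$ one at a time. Each addition replaces consecutive steps $NE$, starting at some value $\rho=u$, by $EN$. Here $u+\theta$ is the value at the northwest corner of the new cell, so $u+\theta>0$ by hypothesis. There are three changes in $G$.
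\begin{enumerate}
\item The two exchanged steps no longer form a counted pair. This contributes $-1$.
\item Their pairs with earlier steps contribute the number of earlier east steps crossing the value $u+\theta$, minus the number of earlier north steps crossing it. This is $0$, because the earlier part of the path runs from $0$ to $u$.
\item Their pairs with later steps contribute the number of later east steps crossing the value $u-1$, minus the number of later north steps crossing it. This is $1$, because the later part runs from $u+\theta-1$ to $-\infty$.
\end{enumerate}
So $G$ does not change.
\end{proof}

\section{The diagonal word}

Fix coprime positive integers $a$ and $b$. The \emph{level} of $(x,y)$ is $\ell(x,y)=ay-bx$, and the level of a car is that of its starting point. We write $\dinv^\pm$ and $\ides^\pm$ for the statistics with subscript $(a/b)^\pm$. They compare points first by level. Within a level, the point further right is the larger one for the sign $+$ and the smaller one for the sign $-$.

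\begin{definition}[diagonal word]
A \emph{site} is a pair $s=(v,c)\in\Z\times[p]$. The \emph{diagonal word} $\diag(P)$ is the function $\mu$ for which $\mu_s$ is the number of cars with level $v$ and label $c$.
\end{definition}

From now on $\mu$ is any function from sites to $\N$ with sum $n$, whether or not it comes from a path. Its support $S$ is the set of \emph{occupied} sites, and $z^\mu=\prod_{(v,c)} z_c^{\mu_{(v,c)}}$. We call $\mu$, and any path with diagonal word $\mu$, \emph{proper} if all occupied sites have level greater than $-a$.

\begin{lemma}\label{lem:rect}
Let $(a,b)$ be admissible for $(m,n)$. Let $\mathcal D_{m,n}$ be the set of $\mu$ that have no car of negative level and, if $e=-1$, have exactly one car of level $0$. Then $P\in\WPF_{m,n}$ if and only if $\mu=\diag(P)\in\mathcal D_{m,n}$. In that case $\area(P)$ equals
\[
\area(\mu)=\sum_{v\ge1,\ c}\mu_{(v,c)}\left\lfloor\frac{v-\chi(e=-1)}{b}\right\rfloor .
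\]
Moreover $(\dinv,\ides)=(\dinv^+,\ides^+)$ if $e\ge0$, and $(\dinv,\ides)=(\dinv^-,\ides^-)$ if $e=-1$.
\end{lemma}

\begin{proof}
The first two claims follow from the identity $b(my-nx)=n\,\ell(x,y)+ey$, since cars have $0\le y<n$.

The last claim is clear for $e=0$, so let $e=\pm1$. The statistics depend only on comparisons between points with $0\le x<m$. For a nonzero difference $(x,y)$ of two such points we have $|x|<m$ and $a(my-nx)=m\,\ell(x,y)+ex$. So $my-nx$ has the sign of $\ell(x,y)$ when this is nonzero, and the sign of $ex$ otherwise.
\end{proof}

We now read $P$ as a walk on sites. Go through the columns $x=0,1,2,\dots$, and in each column go through the labels $c=1,\dots,p$. At \emph{time} $T=px+c$ the path is in row $y_T=y(x,c)$ and \emph{visits} the site $(\ell(\pi(x,c)),c)$. It writes the letter $1$ if column $x$ contains a car labeled $c$, and the letter $0$ otherwise. Labeled paths correspond in this way to infinite binary sequences with exactly $n$ ones.

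The first site visited is $(0,1)$. After writing the letter $i$ at $s$, the path moves to $s^i$, where
\[
(v,c)^0=\begin{cases}(v,c+1)&\text{if }c<p,\\(v-b,1)&\text{if }c=p,\end{cases}
\qquad (v,c)^1=(v+a,c)^0 .
\]
Write $r\succ s$, and say that $r$ is \emph{upstream} of $s$, if $s$ is reached from $r$ by writing one or more zeros. Thus $(v',c')\succ(v,c)$ means that $v'\equiv v\pmod b$ and that either $v'>v$, or $v'=v$ and $c'<c$. For any $\mu$ and any site $s$, put
\begin{equation}\label{eq:phi}
\varphi(s)=\chi\big((0,1)\succeq s\big)+\sum_{r\in S}\mu_r\Big(\chi(r^1\succeq s)-\chi(r\succ s)\Big),
\end{equation}
and let $w_s=\varphi(s)-\mu_s$.

\begin{lemma}\label{lem:visits}
A path with diagonal word $\mu$ visits each site $s$ exactly $\varphi(s)$ times.
\end{lemma}

\begin{proof}
The visits made in one row form a downstream run. It starts at $(0,1)$ in row $0$, and otherwise at $r^1$, where $r$ is the site of the previous car. It ends at the site of the next car, except in row $n$, where it does not end. A run from $r'$ to $r$ visits $s$ exactly $\chi(r'\succeq s)-\chi(r\succ s)$ times. Now sum over the rows.
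\end{proof}

The \emph{exit word} of an occupied site $s$ is the sequence of letters written there. It has $\mu_s$ ones and $w_s$ zeros. Let $L(P)$ be the total number of pairs, within the same exit word, in which a $0$ precedes a $1$. Let $R(P)$ count the pairs in which a $1$ precedes a $0$. Finally put
\begin{equation}\label{eq:kappa}
\kappa(\mu)=\sum_{s=(v,c)\in S}\left(\binom{\mu_s}{2}+\mu_s\sum_{u>v}\varphi(u,c)\right)-\sum_{i=1}^n\left\lfloor\frac{ia-1}{b}\right\rfloor .
\end{equation}

\begin{lemma}\label{lem:LR}
If $P$ is proper with diagonal word $\mu$, then
\[
\dinv^-(P)=\kappa(\mu)+L(P),\qquad \dinv^+(P)=\kappa(\mu)+R(P)-\lfloor n/b\rfloor .
\]
\end{lemma}

\begin{proof}
Every north step ends at a positive level, so Theorem \ref{thm:count} applies for $\theta$ near $a/b$. Consider a car $j$ at the site $s=(v,c)$. Then $g_j$ counts all visits to the sites $(u,c)$ with $u>v$. It also counts the visits to $s$ that come before the car if $\theta<a/b$, or after the car if $\theta>a/b$. Summing over the cars, these last terms give $\sum_s\binom{\mu_s}{2}$ plus $L(P)$ or $R(P)$ respectively. Finally, $\lfloor i\theta\rfloor$ equals $\lfloor (ia-1)/b\rfloor$ for $\theta$ just below $a/b$. For $\theta$ just above $a/b$, it is larger by one exactly when $b$ divides $i$.
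\end{proof}

\section{The depth}

Exit words cannot be chosen independently of each other. We will see that they become independent once the depth is fixed.

For any site $s$, let $\langle s\rangle$ be the first occupied site weakly downstream of $s$, or a symbol $\infty$ if there is none. For $s\in S$ put
\[
\sigma_0(s)=\langle s^0\rangle,\qquad \sigma_1(s)=\langle s^1\rangle,
\]
and let $s_*=\langle(0,1)\rangle$. When all $w_s\ge0$, let $\Gamma_\mu$ be the directed multigraph on $S\cup\{\infty\}$ with $w_s$ edges $s\to\sigma_0(s)$ marked $0$ and $\mu_s$ edges $s\to\sigma_1(s)$ marked $1$, for each $s\in S$. Edges with the same tail and mark are not distinguished. By Lemma \ref{lem:visits}, the paths with diagonal word $\mu$ correspond to the walks from $s_*$ to $\infty$ that use every edge of $\Gamma_\mu$ exactly once.

In such a walk, the last exit from $s$ leads either to $\infty$ or to a site whose last visit comes later. So following last exits from any site leads to $\infty$.

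\begin{definition}[depth]
The \emph{depth} of $P$ is the function $d\colon S\to\N$ for which $d(s)$ is the number of edges marked $1$ on the route of last exits from $s$ to $\infty$. We always set $d(\infty)=0$.
\end{definition}

Given any $\mu$ and any $d\colon S\to\N$, say that the letter $i$ is \emph{allowed} at $s\in S$ if
\[
d(s)=d(\sigma_i(s))+i
\]
and, in the case $i=0$, also $w_s>0$. The site $s$ is \emph{free} if both letters are allowed, and has \emph{type $i$} if only $i$ is allowed. The proof of the next lemma is the last exit argument of the BEST theorem \cite[Section 5.6]{EC2}.

\begin{lemma}\label{lem:box}
For any $\mu$ and $d$, taking exit words is a bijection from the paths with diagonal word $\mu$ and depth $d$ to the families $(\omega_s)_{s\in S}$ in which $\omega_s$ has $\mu_s$ ones, has $w_s$ zeros, and ends in an allowed letter.
\end{lemma}

\begin{proof}
If some $w_s<0$, both sets are empty, so assume otherwise. A path is determined by its exit words, and their last letters are allowed by the definition of depth. It remains to show that every such family occurs.

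We first check that for each $s\in S$,
\begin{equation}\label{eq:balance}
\mu_s+w_s=\chi(s=s_*)+\sum_{\sigma_1(r)=s}\mu_r+\sum_{\sigma_0(r)=s}w_r .
\end{equation}
If no occupied site is upstream of $s$, this is \eqref{eq:phi}. Otherwise the nearest one, $r$, is the only site with $\sigma_0(r)=s$, and \eqref{eq:balance} follows by computing $\varphi(s)-\varphi(r)$ from \eqref{eq:phi}. Summing \eqref{eq:balance} over $S$ shows that the number of edges entering $\infty$ is $\chi(s_*\in S)$.

Now take a family $(\omega_s)$, and call the edge given by the last letter of $\omega_s$ the last edge of $s$. Along last edges, $d$ drops by the mark. A cycle of last edges would therefore have only marks $0$, which is impossible since such edges go strictly downstream. So the last edges lead from every site to $\infty$. In particular $s_*\in S$, and exactly one edge enters $\infty$.

Walk from $s_*$, leaving each site $s$ according to the successive letters of $\omega_s$. By \eqref{eq:balance} the walk cannot get stuck in $S$, so it ends at $\infty$. Suppose some site has an unused letter. Then its last edge is unused. By \eqref{eq:balance}, the head of that edge, if it is in $S$, also has an unused letter. Continuing along last edges, we find an unused edge into $\infty$, a contradiction. So the walk has the given exit words, and its depth is $d$.
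\end{proof}

The next two lemmas use the fact that the walk is drawn on a cylinder. They play the role of the distance estimates in \cite{LW,Vidalis}. Fix a proper path $P$ with diagonal word $\mu$ and depth $d$.

For $(T,y)\in\Z^2$, write $T=px+c$ with $c\in[p]$, and put $\site(T,y)=(ay-bx,c)$. Then $\site(T+1,y+i)=\site(T,y)^i$ for $i=0,1$. Two points have the same site exactly when they differ by a multiple of $(pa,b)$.

Define \emph{trajectories} in $\Z^2$ as follows. From $(T,y)$, rise to $(T+1,y+1)$ if $\site(T,y)$ is occupied and its exit word ends in $1$. Otherwise move to $(T+1,y)$. A trajectory follows last exits, so the one starting at $(T,y)$ eventually stays in the row
\[
H(T,y)=y+d\big(\langle\site(T,y)\rangle\big).
\]

\begin{lemma}\label{lem:traj}
The following hold.
\begin{enumerate}
\item $H(T,y)\le H(T,y+1)$ and $H(T+pa,y+b)=H(T,y)+b$.
\item A trajectory rises at most $b-1$ times in any $pa$ consecutive moves.
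\item $H(T,y+1)\le H(T,y)+b$.
\item If $P$ visits $\site(T,y)$, then $H(T,y)\equiv n\pmod b$.
\item $0\le H(1,0)<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Trajectories rise by at most one per move and merge when they meet, so they never cross. Translation by $(pa,b)$ preserves sites.

(2) If a trajectory went from $(T,y)$ to $(T+pa,y')$ with $y'\ge y+b$, then (1) would give $H(T,y)=H(T+pa,y')\ge H(T,y)+b$.

(3) By (2), the trajectory from $(T,y+1)$ reaches a point $(T+pa,y')$ with $y'\le y+b$. Now apply (1).

(4) Starting from a site visited by $P$, a trajectory makes only transitions that $P$ also makes. So $P$ visits all of its sites. These reach arbitrarily low levels, and $P$ visits sufficiently low levels only in row $n$. Since levels in row $y$ are congruent to $ay$, we get $aH(T,y)\equiv an\pmod b$.

(5) Suppose the trajectory from $(1,0)$ rises from row $b-1$ to row $b$, say in column $x$. It does so at an occupied site. As $P$ is proper, $a(b-1)-bx>-a$, that is, $x<a$. So the trajectory rises $b$ times in its first $pa$ moves, contradicting (2).
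\end{proof}

We now follow $H$ along the path itself. Put $H_T=H(T,y_T)$ for $T\ge1$.

\begin{lemma}\label{lem:key}
We have $H_{T+1}-H_T=b$ if at time $T$ the path writes $1$ at a site of type $0$. We have $H_{T+1}-H_T=-b$ if it writes $0$ at a site of type $1$. Otherwise $H_{T+1}=H_T$. Consequently
\begin{equation}\label{eq:key}
\sum_{s\text{ of type }0}\mu_s-\sum_{s\text{ of type }1}w_s=\lfloor n/b\rfloor .
\end{equation}
\end{lemma}

\begin{proof}
If the site is unoccupied or the letter is allowed, then $H_{T+1}=H_T$ by the definition of $H$.

Suppose instead that the letter written at $s\in S$ is not allowed. Then the exit word of $s$ ends in the other letter, so $P$ visits both $s^0$ and $s^1$. By parts (1), (3) and (4) of Lemma \ref{lem:traj},
\[
H(T+1,y_T+1)-H(T+1,y_T)\in\{0,b\}.
\]
Of these two values of $H$, the one corresponding to the allowed letter is $H_T$, and the other is $H_{T+1}$. They differ because the letter written is not allowed. This proves the first claims.

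For large $T$ we have $H_T=n$. So $b$ times the left side of \eqref{eq:key} equals $n-H(1,0)$, and Lemma \ref{lem:traj}(5) finishes the proof.
\end{proof}

\section{A fermionic formula for every rectangle}

Let $P$ be proper. Reverse the exit word of each free site. At every other occupied site, keep the last letter and reverse the rest of the word. By Lemma \ref{lem:box}, the new words are the exit words of a path $\Phi(P)$ with the same diagonal word and depth.

\begin{theorem}\label{thm:inv}
The map $\Phi$ is an involution on proper paths. It preserves the diagonal word and the depth, and $\dinv^+(\Phi(P))=\dinv^-(P)$.
\end{theorem}

\begin{proof}
The types of the sites depend only on $\mu$ and $d$, so $\Phi$ is an involution. Compare the contributions of a site $s$ to $R(\Phi(P))$ and to $L(P)$. They are equal if $s$ is free. If $s$ has type $0$, the final $0$ makes the first larger by $\mu_s$. If $s$ has type $1$, the final $1$ makes the second larger by $w_s$. By \eqref{eq:key}, $R(\Phi(P))=L(P)+\lfloor n/b\rfloor$. Now apply Lemma \ref{lem:LR}.
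\end{proof}

For any $\mu$, any $d\colon S\to\N$ and any $s\in S$, define
\[
W_s(\mu,d)=\begin{cases}
\qbin{\mu_s+w_s}{\mu_s}&\text{if $s$ is free},\\[8pt]
\qbin{\mu_s+w_s-1}{\mu_s}&\text{if $s$ has type $0$},\\[8pt]
q^{w_s}\qbin{\mu_s+w_s-1}{\mu_s-1}&\text{if $s$ has type $1$},\\[8pt]
0&\text{if no letter is allowed at $s$}.
\end{cases}
\]
This is computed from $\mu$ and $d$ alone, by means of \eqref{eq:phi}, and it vanishes when $w_s<0$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\mu$ be proper and let $d\colon S\to\N$. For either sign,
\begin{equation}\label{eq:product}
\sum_{\substack{\diag(P)=\mu\\ P\text{ has depth }d}}q^{\dinv^\pm(P)}=q^{\kappa(\mu)}\prod_{s\in S}W_s(\mu,d).
\end{equation}
Hence for all $m,n\ge1$ and every admissible $(a,b)$,
\begin{equation}\label{eq:main}
\mathcal H_{m,n}(z_1,\dots,z_p)=\sum_{\mu\in\mathcal D_{m,n}}\ \sum_{d\colon S\to\N}z^\mu\,t^{\area(\mu)}q^{\kappa(\mu)}\prod_{s\in S}W_s(\mu,d),
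\end{equation}
where only finitely many terms are nonzero.
\end{theorem}

\begin{proof}
Enumerate the words with $\mu_s$ ones and $w_s$ zeros by the number of pairs in which a $0$ precedes a $1$. The first three expressions for $W_s$ enumerate, in order, all such words, those ending in $0$, and those ending in $1$. So Lemmas \ref{lem:LR} and \ref{lem:box} give \eqref{eq:product} for $\dinv^-$, and Theorem \ref{thm:inv} gives it for $\dinv^+$. Equation \eqref{eq:main} then follows from Lemma \ref{lem:rect}.
\end{proof}

For standard paths every $\mu_s$ is $1$, and the three factors become $[w_s+1]_q$, $[w_s]_q$ and $q^{w_s}$. So the Hilbert series $\sum_{P\in\PF_{m,n}}t^{\area(P)}q^{\dinv(P)}$ is a sum of monomials times products of $q$-integers.

\begin{example}
Take $(m,n)=(3,5)$ and $(a,b)=(1,2)$, so that $e=1$. Let $p=5$ and consider the following diagonal word, with each site named by its label.
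\[
\begin{array}{c|ccccc}
\text{label}&1&2&3&4&5\\\hline
\text{level}&0&1&0&1&2\\
w&1&1&0&1&1\\
\sigma_0&3&4&\infty&\infty&1\\
\sigma_1&2&5&4&5&2
\end{array}
\]
Here $\area(\mu)=1$ and $\kappa(\mu)=0$. Two depths give nonzero terms. The depth $(1,0,1,0,1)$ has free sites $1$ and $5$, and gives $[2]_q^2$. It belongs to the parking functions whose columns are
\[
34\,|\,125,\qquad 12\,|\,345,\qquad 345\,|\,2\,|\,1,\qquad 125\,|\,4\,|\,3,
\]
which have dinv $0,1,1,2$. The depth $(1,2,1,0,1)$ gives $q$. It belongs to $145\,|\,2\,|\,3$, which has dinv $1$.
\end{example}

\begin{cor}\label{cor:F}
For every proper standard diagonal word $\nu$,
\[
\sum_{\diag(Q)=\nu}q^{\dinv^+(Q)}F_{\ides^+(Q)}=\sum_{\diag(Q)=\nu}q^{\dinv^-(Q)}F_{\ides^-(Q)} .
\]
\end{cor}

\begin{proof}
For either sign, standardization numbers the cars by increasing label and then by decreasing level. So the diagonal word of the standardization of $P$ depends only on $\diag(P)$, and not on the sign. By \eqref{eq:std}, the two sides are the sums of $q^{\dinv^\pm(P)}z^P$ over the same diagonal words. They agree by Theorem \ref{thm:inv}.
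\end{proof}

Take $a=b=1$, and let $\nu$ have one car at level $0$ and none below. By Lemma \ref{lem:rect}, the left side counts $(n,n)$-parking functions and the right side counts $(n-1,n)$-parking functions, with areas differing by $n-1$. This is the identity of Hicks and Leven \cite[Theorems 5 and 7]{HL}.

\begin{cor}\label{cor:unimodal}
For proper $\mu$, the polynomial $\sum_{\diag(P)=\mu}q^{\dinv^\pm(P)}$ is symmetric and unimodal, with center
\[
\kappa(\mu)+\frac12\Big(\sum_{s\in S}\mu_sw_s-\lfloor n/b\rfloor\Big).
\]
\end{cor}

\begin{proof}
The $q$-binomial coefficients are symmetric and unimodal, and so are their products \cite{Stanley}. Since $L+R=\sum_s\mu_sw_s$, Lemma \ref{lem:LR} shows that $\dinv^++\dinv^-$ is constantly twice the stated center. The two statistics are equidistributed for each depth. So every nonzero term \eqref{eq:product} has this center.
\end{proof}

For real $\theta>0$ and $0\le h<\theta$, let
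\[
C(\theta,h)=\{(x,y)\in\N^2: y<n,\ x\le\theta y+h\}.
\]
The labeled paths whose cars start in such a set are, after a reflection, those in the shuffle theorem for paths under any line \cite{BHMPS}. The algebraic side of that theorem depends only on the region cut out by the line. We obtain the corresponding statement for the combinatorial side bijectively.

\begin{cor}\label{cor:line}
Suppose $C(\theta,h)=C(\theta',h')=C$. There is a bijection on the labeled paths with cars starting in $C$ that preserves $|\lambda(P)|$ and $z^P$ and carries $\dinv_\theta$ to $\dinv_{\theta'}$. If $\theta'=a/b$, these paths are therefore enumerated by the products \eqref{eq:product}, summed over all $d$ and all $\mu$ with levels at least $-bh'$.
\end{cor}

\begin{proof}
The pairs $(\theta,h)$ that give $C$ form a convex set. Move along the segment between the two given pairs, in the direction of increasing $\theta$. The statistic changes only at finitely many fractions. At such a fraction $a/b$, the set $C$ is cut out by an inequality $\ell\ge-bh''$ with $bh''<a$. So our paths are all the paths with certain proper diagonal words, and $\Phi$ carries $\dinv^-$ to $\dinv^+$ on them. It preserves $z^P$, and it preserves $|\lambda(P)|$ because $b\,|\lambda(P)|=a\binom n2-\sum_j\ell(u_j)$. Compose these involutions.
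\end{proof}

Every $C$ is given by some rational $\theta'$, as one sees by increasing $\theta$ slightly. So every line has a fermionic formula.

\section{When the diagonal word is enough}

\begin{theorem}\label{thm:class}
Let $(a,b)$ be admissible for $(m,n)$. The following are equivalent.
\begin{enumerate}
\item For every $p$, the depth of $P\in\WPF_{m,n}$ is determined by $\diag(P)$.
\item For every diagonal word $\mu$ occurring in $\PF_{m,n}$, the sum $\sum_{\diag(P)=\mu}q^{\dinv(P)}$ is a power of $q$ times a product of $q$-binomial coefficients.
\item Either $b=1$, or $n\le2b$, or $e=-1$ and $n=2b+1$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:main}, (1) implies (2). The two lemmas below give the remaining implications.

\begin{lemma}
Condition (3) implies condition (1).
\end{lemma}

\begin{proof}
If $b=1$, no trajectory rises, by Lemma \ref{lem:traj}(2). So $d=0$. Assume from now on that $b\ge2$.

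We claim that $H_T\le n$ for all $T$, and that $H_T\le n-b$ if $P$ later returns to the site visited at time $T$. This holds for large $T$, and we use downward induction. If $P$ does not return, then $H_T=H_{T+1}$. If it returns at time $T'$, then $(T',y_{T'})-(T,y_T)$ is a positive multiple of $(pa,b)$, so $H_T\le H_{T'}-b$. This proves the claim.

Suppose that $H_{T+1}<H_T$ for some $T$. By Lemma \ref{lem:key}, $P$ writes $0$ at a site of type $1$, so it must return there. Hence
\[
y_T\le H_{T+1}\le n-2b .
\]
On the other hand, $H_1$ is the least non-negative integer congruent to $n$ modulo $b$. So the decrease is preceded by an increase, which happens at a car whose site has type $0$. Thus $y_T\ge1$ and $n\ge2b+1$.

If $n=2b+1$, the increase happens at the car in row $0$, and $P$ must return to that car's site, which has level $0$. This is impossible when $e=-1$. Indeed, rows $1,\dots,n-1$ are then visited only at positive levels, and the levels in row $n$ are congruent to $a\not\equiv0\pmod b$.

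So under condition (3), $H_T$ never decreases. This means that $d(s)\le d(\sigma_i(s))+i$ for every edge of $\Gamma_\mu$, with equality on last exits. Therefore $d(s)$ is the least number of edges marked $1$ on a route from $s$ to $\infty$ in $\Gamma_\mu$, which depends only on $\mu$.
\end{proof}

\begin{lemma}
If condition (3) fails, some diagonal word in $\PF_{m,n}$ has dinv enumerator $q^{\kappa}(1+3q+q^2)$. In particular condition (2) fails, since this polynomial has nonzero roots off the unit circle.
\end{lemma}

\begin{proof}
We have $b\ge2$ and $r=n-2b-1\ge0$, with $r\ge1$ if $e=-1$.

We specify each car by a \emph{runner} $j\in\Z/b\Z$ and a real \emph{height} $\eta$. Its level is the integer $v\equiv aj\pmod b$ with $0<v-a\eta<b$. The cars are labeled $1,\dots,n$ in increasing order of $v-a\eta$. We perturb the heights slightly so that this is well defined, which will not affect any inequality below.

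For cars at sites $s,s'$ with heights $\eta,\eta'$, the definitions give the following.
\begin{itemize}
\item $s\succ s'$ if and only if they are on the same runner and $\eta'<\eta$.
\item $s^1\succeq s'$ if and only if $s'$ is on the runner after that of $s$ and $\eta'<\eta+1$.
\item $(0,1)\succeq s$ if and only if $s$ is on runner $0$ and $\eta<0$.
\end{itemize}
So a path with this diagonal word is an ordering of the cars along the runners $0,1,2,\dots$ in which the first height is negative and each height is less than the previous one plus $1$. The statistic $L$ counts the visits made to a car's site before that car is used.

Fix $0<\varepsilon<1/(8a)$. For $0\le y<r$, put a \emph{chain} car on runner $y$ at height $\frac34y-\varepsilon$. Let $K$ be one more than the height of the last chain car, or $K=0$ if $r=0$. Place the other $2b+1$ cars as follows.
\begin{itemize}
\item On runner $r$, put $A_1,A_2,A_3$ at heights $K-3\varepsilon$, $K-\varepsilon$, $K+\varepsilon$.
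\item On runner $r+1$, put $B_1,B_2$ at heights $K+\frac12$, $K+1-2\varepsilon$.
\item On each of the other $b-2$ runners, put two cars at heights $K+\frac12$, $K+\frac74$.
\end{itemize}
All heights exceed $-1/a$, so all levels are non-negative. If $r\ge1$, only the first chain car has level $0$. So this diagonal word lies in $\mathcal D_{m,n}$.

The chain cars must come first, in order, followed by $A_1$ or $A_2$. The car $A_1$ cannot be followed by $B_2$. After $B_1$ the path must take the lower car on each of the other $b-2$ runners, and so after $B_2$ it takes the upper ones. In either case it may continue to any $A_i$. There are therefore five paths. Only $A_2$, $A_3$ and $B_2$ can be visited before they are used, and we find:
\[
\begin{array}{c|c|c}
\text{order of the $A$'s and $B$'s}&\text{visited before use}&L\\\hline
A_2B_2A_3B_1A_1&\text{none}&0\\
A_2B_1A_3B_2A_1&B_2&1\\
A_2B_2A_1B_1A_3&A_3&1\\
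A_1B_1A_3B_2A_2&A_2&1\\
A_1B_1A_2B_2A_3&A_2,\ A_3&2
\end{array}
\]
Lemmas \ref{lem:rect} and \ref{lem:LR} and Theorem \ref{thm:inv} now give the stated enumerator.
\end{proof}

When $b=1$ we have $m\equiv0,\pm1\pmod n$ and $d=0$. A standard diagonal word is then enumerated by $q^{\kappa(\mu)}\prod_s[w_s]_q$. This is the case that covers the formulas of \cite{HagLoehr}, \cite{HL}, and \cite{LR} for $(kn+1,n)$.

When $m,n\ge2$ are coprime, the denominators of the two Farey neighbors add up to $n$, so one of them satisfies $n\le 2b$. For that choice, the diagonal word alone gives a product formula. The other neighbor has longer diagonals, but in general needs the depth.

\section{Final remarks}

A diagonal contains at most $\lceil n/b\rceil$ possible positions for a car. So \eqref{eq:main} groups many parking functions together when $\gcd(m,n)$ is large or when $m/n$ has a Farey neighbor with small denominator, and few otherwise. For consecutive Fibonacci numbers, a diagonal has at most three positions.

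Another family of parallel lines would not help, if diagonals are to be read one at a time as in the classical reading word. For coprime $m$ and $n$, the rank $my-nx$ takes each integer value once on the rows $0\le y<n$, and it changes by $bm-an$ along a line of direction $(a,b)$. So lines containing more than one position cut out blocks of consecutive ranks only when $(a,b)$ is admissible. We do not know whether some different construction gives a formula with substantially fewer terms in the Fibonacci case.

It would also be interesting to know whether the products in Theorem \ref{thm:main} index a basis of the corresponding rational Cherednik algebra module, as the classical products do for the diagonal coinvariants \cite{CO}.

\end{document}
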